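\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\setenumerate[0]{label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Sharp bounds for Ramsey complete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering questions of Burr and Erd\H{o}s, Conlon, Fox and Pham showed that the sparsest $r$-Ramsey complete sequences have $\Theta(r\log^2n)$ terms up to $n$. For every $r\ge2$, we show that the answer is $(c_r+o(1))\log^2n$, where $c_r$ is the value of an explicit variational problem and satisfies $c_r=3r/\pi^2-O(\log\log r)$ as $r\to\infty$. The same constant is attained inside every complete polynomial sequence, whatever its degree. For two colors, we also show that the second-order term has order exactly $\log n\log\log n$.
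\end{abstract}

\section{Introduction}

Every positive integer is a sum of distinct powers of two, and counting subsets shows that no much sparser sequence has this property. Burr and Erd\H{o}s~\cite{BE} asked how many more terms are needed if an adversary colors the sequence and each sum must use a single color.

For a non-decreasing unbounded sequence $A$ of positive integers, let $A(n)$ be the number of terms which are at most $n$ and let $\Sigma(A)$ be the set of sums of finite subsequences. The sequence is \emph{complete} if $\Sigma(A)$ contains all large integers. It is \emph{$r$-Ramsey complete} if, for each partition $A=A_1\cup\dots\cup A_r$, the set $\Sigma(A_1)\cup\dots\cup\Sigma(A_r)$ contains all large integers. We call a non-constant integer-valued polynomial $P$ \emph{complete} if its leading coefficient is positive and no prime divides all of its values. By a theorem of Graham~\cite{G}, these are exactly the conditions under which all large integers are sums of distinct terms of $(P(m))_{m\ge1}$.

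Burr and Erd\H{o}s placed the counting function of the sparsest $2$-Ramsey complete sequences between constant multiples of $\log^2n$ and $\log^3n$. Erd\H{o}s~\cite{Er} offered prizes for narrowing this gap and for progress with more colors. Conlon, Fox and Pham settled both problems.

\begin{thm}[Conlon--Fox--Pham~\cite{CFP}]\label{thm:CFP}
There are absolute constants $c,C>0$ such that, for all $r\ge2$, some $r$-Ramsey complete sequence has $A(n)\le Cr\log^2n$ for all $n$, while every $r$-Ramsey complete sequence has $A(n)>cr\log^2n$ for infinitely many $n$.
\end{thm}

They also showed that the sequence in the upper bound can be found among the values of any complete polynomial. Their proof then gives a constant which is exponential in the degree.

\subsection{The leading constant}

Our main result closes the constant-factor gap in Theorem~\ref{thm:CFP} for every $r$. It also makes the lower bound valid for all large $n$ and removes the dependence on the degree.

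\begin{thm}\label{thm:main}
For every $r\ge2$, the constant $c_r$ defined in \eqref{eq:cr} below has the following properties.
\begin{enumerate}
\item For every complete polynomial $P$, there is an $r$-Ramsey complete subsequence $A$ of $(P(m))_{m\ge1}$ with $A(n)\le(c_r+o(1))\log^2n$.
\item Every $r$-Ramsey complete sequence satisfies $A(n)\ge(c_r-o(1))\log^2n$ as $n\to\infty$.
\item $\displaystyle\frac{3}{\pi^2}(r-\log\log r-7)\le c_r<\frac{3}{\pi^2}r$.
\end{enumerate}
\end{thm}

The sequences we construct remain $r$-Ramsey complete when finitely many terms are deleted, so they may be taken to satisfy $A(n)\le\frac{3}{\pi^2}r\log^2n$ for all $n$. Hence, the smallest possible value of the constant $C$ in Theorem~\ref{thm:CFP} is exactly $3/\pi^2$, and the same is true of its polynomial version in every degree.

\subsection{The second-order term}

For two colors, we can go beyond the leading term. Let
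\[
\kappa=\int_0^\infty\min\bigl(u,\log(1+e^{-u})\bigr)\frac{du}{u}=0.974\ldots.
\]

\begin{thm}\label{thm:two}
For every complete polynomial $P$, there is a $2$-Ramsey complete subsequence $A$ of $(P(m))_{m\ge1}$ with
\[
A(n)\le\frac{1}{2\kappa}\log^2n+O_P(\log n\log\log n).
\]
Conversely, for every $\beta<1$ and every $2$-Ramsey complete sequence $A$, there are infinitely many $n$ with
\[
A(n)>\frac{1}{2\kappa}\bigl(\log^2n+\beta\log n\log\log n\bigr).
\]
\end{thm}

In particular, $c_2=1/(2\kappa)$. For $r\ge3$, we have neither a closed form for $c_r$ nor the order of the second term.

\subsection*{Organization of the paper}
Section~\ref{sec:overview} collects some tools, states our key lemma and defines $c_r$. Assuming this lemma, we prove Theorem~\ref{thm:main} in Section~\ref{sec:leading} and Theorem~\ref{thm:two} in Section~\ref{sec:two}. The lemma itself is proved in Section~\ref{sec:key}, with the facts we need about polynomials left to the appendix.

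\subsection*{Notation}
Logarithms are to base $e$. We write $\T=\mathbb{R}/\mathbb{Z}$ and $e(\xi)=e^{2\pi i\xi}$, and $\|\xi\|$ denotes the distance from $\xi$ to the nearest integer. Throughout,
\[
f(z)=\log(1+e^{-z})\qquad\text{and}\qquad H(p)=-p\log p-(1-p)\log(1-p).
\]
The function $f$ is convex and decreasing, $e^zf(z)$ is increasing and
\begin{equation}\label{eq:dual}
f(z)\ge H(p)-pz\quad\text{for }0<p<1,\quad\text{with equality if and only if }p=1/(1+e^z).
\end{equation}

\section{Overview of the proofs}\label{sec:overview}

\subsection{Some useful tools}

We will use two elementary observations. The first, due to Graham~\cite{G}, is that if $\Sigma(S)$ contains an interval of at least $a$ integers, then adding the term $a$ to $S$ extends this interval to the right by $a$. The second, due to Odlyzko~\cite{O}, is that a subspace of dimension $d$ contains at most $2^d$ vectors with entries in $\{0,1\}$. We also need the Kolmogorov--Rogozin inequality and the matroid union theorem.

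\begin{lem}[Rogozin~\cite{R}]\label{lem:rogozin}
Fix $x>0$ and let $\mathcal{Q}(X)=\sup_y\PP(y\le X\le y+x)$. For independent random variables $X_i$, we have $\mathcal{Q}(\sum_iX_i)=O\bigl((\sum_i(1-\mathcal{Q}(X_i)))^{-1/2}\bigr)$, with an absolute implied constant.
\end{lem}

\begin{lem}[Nash-Williams~\cite{NW}]\label{lem:union}
Let $(M_j)_{j\in F}$ be a finite family of vectors and let $h\ge1$ be an integer. There are disjoint sets $F_1,\dots,F_h\subseteq F$, each indexing linearly independent vectors, and a set $S\subseteq F_1\cup\dots\cup F_h$ such that
\[
|F_1|+\dots+|F_h|=|S|+h\cdot\operatorname{rank}(M_j:j\notin S).
\]
\end{lem}

The next lemma is the use of H\"older's inequality which underlies anticoncentration bounds of the type proved by Hal\'asz~\cite{Ha} and by Ferber, Jain and Zhao~\cite{FJZ}.

\begin{lem}\label{lem:holder}
Let $(M_j)_{j\in F}$ be vectors in $\mathbb{Z}^k$ and let $F_1,\dots,F_h\subseteq F$ be disjoint sets, each indexing linearly independent vectors. If the functions $g_j:\T\to[0,1]$ satisfy $\int g_j^h\le\Lambda$, then
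\[
\int_{\T^k}\prod_{j\in F}g_j(\xi\cdot M_j)\,d\xi\le\Lambda^{(|F_1|+\dots+|F_h|)/h}.
\]
\end{lem}

\begin{proof}
The integral is at most $\prod_l\bigl(\int\prod_{j\in F_l}g_j(\xi\cdot M_j)^hd\xi\bigr)^{1/h}$. By linear independence, $(\xi\cdot M_j)_{j\in F_l}$ is uniformly distributed in $\T^{F_l}$ for each $l$.
\end{proof}

\subsection{The key lemma}

Write a large target as $N=xL$, where $L=\log x$. As in \cite[Section 3.3]{CFP}, expanding $\prod_{a\in S}(1+e^{-sa/x})$ shows that, for any real $s$, the number of subsets of $S$ with sum in $[N,N+2x]$ is at most
\begin{equation}\label{eq:count}
\exp\Bigl(2|s|+sL+\sum_{a\in S}f(sa/x)\Bigr).
\end{equation}
So $\Sigma(S)$ can contain all integers near $N$ only if $sL+\sum_{a\in S}f(sa/x)$ is at least roughly $L$ for all $s$. Our key lemma says that, for well-chosen sequences, this necessary condition is sufficient up to an error of $O(\log L)$.

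Fix $C\ge2$. An increasing unbounded sequence of reals $(b_j)$ is \emph{$C$-regular} if
\[
\frac{1}{C\log b_j}\le\log\frac{b_{j+1}}{b_j}\le\frac{C}{\log b_j}
\]
for all large $j$. Given $N$, and hence $x$ and $L$, an index $j$ is \emph{central} if $x/C\le b_j\le Cx$. A set $F$ of indices is \emph{$(C,K)$-admissible for $N$} if
\begin{enumerate}[label=(\alph*)]
\item $|F|\le L\sqrt{\log L}$ and $x/L\le b_j\le x\log^2L$ for all $j\in F$,
\item $F$ contains at least $L/C$ central indices and
\item the strictly convex function $\Psi(s)=sL+\sum_{j\in F}f(sb_j/x)$ attains its minimum over $\mathbb{R}$ at a point of $[-C,C]$, and this minimum is at least $L+K\log L$.
\end{enumerate}
Note that the minimizer $s$ is determined by the equation
\begin{equation}\label{eq:mean}
\sum_{j\in F}p_jb_j=N,\qquad\text{where}\quad p_j=\frac{1}{1+e^{sb_j/x}}.
\end{equation}

\begin{lem}\label{lem:key}
For every complete polynomial $P$ and every $C\ge2$, there is $K$ such that the following holds. Given a $C$-regular sequence $(b_j)$, one can choose a term $a_j\in[b_j,b_{j+1})$ of $(P(m))_{m\ge1}$ for each large $j$ so that $N\in\Sigma(\{a_j:j\in F\})$ whenever $N$ is a sufficiently large integer and $F$ is $(C,K)$-admissible for $N$.
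\end{lem}

Following~\cite{CFP}, we choose the $a_j$ at random among values with no small prime factor. The argument in~\cite{CFP} then adds elements one at a time and combines several blocks, which loses a constant factor. We instead estimate a weighted count of the representations of $N$, bounding the contribution of the minor arcs through a moment of order proportional to $L$. The resulting failure probability is $L^{-\Omega(L)}$, which allows a union bound over all admissible sets.

Moment methods for random subset sums go back to Erd\H{o}s and R\'enyi~\cite{ER} and Erd\H{o}s and Hall~\cite{EH}. Recently, Ma and Tang~\cite{MT} handled moments of order up to $(\log p)^{1/2-\epsilon}$ in $\mathbb{Z}_p$ by sorting $0/1$ matrices by rank. To reach linear order, we prove a tail bound for the number of $0/1$ vectors in the span of random $0/1$ vectors. The typical behavior of such spans was studied by Odlyzko~\cite{O} and by Kahn, Koml\'os and Szemer\'edi~\cite{KKS}.

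\subsection{The variational problem}

For $u>0$, let
\[
w_s(u)=\frac{f(su)}{1-s}\quad(-\infty<s<1),\qquad w_{-\infty}(u)=u.
\]
This is continuous in $s\in[-\infty,1)$. The necessary condition above says that $\sum_{a\in S}w_s(a/x)$ is at least roughly $L$ for all such $s$. The adversary thus faces a bin-packing problem in which each of $r$ bins may choose its own weight function $w_s$.

By a \emph{weighted set}, we mean a finitely supported non-negative measure $\mu$ on $(0,\infty)$. We write $|\mu|$ for its total mass and define its \emph{load} at $t>0$ to be
\[
\inf_{s\in[-\infty,1)}\int w_s(u/t)\,d\mu(u).
\]
We say that $\mu$ is \emph{$r$-robust at $t$} if, in every decomposition $\mu=\mu_1+\dots+\mu_r$ into weighted sets, some $\mu_i$ has load at least $1$ at $t$. We then define
\begin{equation}\label{eq:cr}
c_r=\inf\Bigl\{\frac{|\mu|}{2T}:T>0\text{ and }\mu\text{ is $r$-robust at every }t\in[1,e^T]\Bigr\}.
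\end{equation}
By dilation, a weighted set which is $r$-robust throughout $[t_1,t_2]$ has mass at least $2c_r\log(t_2/t_1)$. The next lemma explains where $\pi^2$ comes from.

\begin{lem}\label{lem:w}
Let $w(u)=\inf_sw_s(u)$ and let $p(u)$ be the inverse of the decreasing bijection $p\mapsto H(p)/p$ from $(0,1)$ to $(0,\infty)$.
\begin{enumerate}
\item For every $s$, $w_s(u)/u$ is non-increasing and $e^uw_s(u)$ is non-decreasing.
\item $w(u)=up(u)$, and the infimum is attained exactly at $s(u)=\frac1u\log\frac{1-p(u)}{p(u)}$.
\item $w(1)>1/2$, $w(u)\le ue^{1-u}$ and $\int_0^\infty w(u)\,du/u=\pi^2/6$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear for $s=-\infty$. For finite $s$, its first claim is clear if $s\ge0$ and follows from $f(su)/u=|s|+f(|s|u)/u$ otherwise. Its second claim is clear if $s\le0$ and follows from the monotonicity of $e^zf(z)$ otherwise.

For (ii), the identity
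\begin{equation}\label{eq:H}
\frac{H(p)}{p}=\log\frac{1-p}{p}-\frac{\log(1-p)}{p}
\end{equation}
shows that $s(u)<1$. With $p=p(u)$, \eqref{eq:dual} gives $f(su)\ge(1-s)pu$, with equality exactly when $s=s(u)$. Moreover, $w_{-\infty}(u)>pu$.

For (iii), we have $p(1)>p(2\log2)=1/2$ and $w(u)\le w_{1-1/u}(u)\le ue^{1-u}$. Finally, by \eqref{eq:H},
\[
\int_0^\infty p(u)\,du=\int_0^1\frac{H(p)}{p}\,dp=-\int_0^1\frac{\log(1-p)}{p}\,dp=\frac{\pi^2}{6}.\qedhere
\]
\end{proof}

\section{The leading constant}\label{sec:leading}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}

Fix $\epsilon>0$. Choose $T$ and a weighted set $\mu$, with positive masses $m_l$ at points $u_l$, which is $r$-robust throughout $[1,e^T]$ and has $|\mu|\le2(c_r+\epsilon)T$. Choose $\delta>0$ so that the intervals $U_l=[u_l,e^\delta u_l)$ are disjoint and have length at most $\log(1+\epsilon)$. Let
\[
\rho(z)=\epsilon+(1+\epsilon)^3\sum_{i\in\mathbb{Z}}\sum_l\frac{m_l}{\delta}\mathbf{1}[e^{z-iT}\in U_l]
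\]
and define $b_j>1$ by $\int_0^{\log b_j}z\rho(z)\,dz=j$. Since $\rho$ is periodic, bounded and at least $\epsilon$, the sequence $(b_j)$ is $C$-regular for large $C$. It has $(\gamma_\epsilon+o(1))\log^2n$ terms up to $n$, where $\gamma_\epsilon=\epsilon/2+(1+\epsilon)^3|\mu|/(2T)$ tends to $c_r$ as $\epsilon\to0$.

\medskip
\noindent{\bf Claim.} There is $C$ such that, for every $K$ and all large $N$, every $r$-coloring of the indices has a monochromatic set $F$ of central indices which is $(C,K)$-admissible for $N$.

\begin{proof}
Write $x=te^{iT}$ with $t\in[1,e^T]$ and $i$ an integer. Let $G_l$ be the set of $j$ with $b_j\in e^{iT}U_l$. Then $|G_l|\ge((1+\epsilon)^3-o(1))m_lL$ and, by Lemma~\ref{lem:w}(i), $w_s(b_j/x)\ge w_s(u_l/t)/(1+\epsilon)$ for all $j\in G_l$ and all $s$. Decompose $\mu$ by dividing each $m_l$ among the colors in the proportions in which they occur in $G_l$. Some color has load at least $1$ at $t$. The set $F$ of indices of this color in $\bigcup_lG_l$ then satisfies
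\begin{equation}\label{eq:heavy}
\sum_{j\in F}w_s(b_j/x)\ge(1+\epsilon)L\qquad\text{for all }s\in[-\infty,1).
\end{equation}

Let implied constants depend on $\epsilon$, $T$, $\mu$ and $\delta$. We have $b_j=\Theta(x)$ for $j\in F$ and $|F|=O(L)$. Taking $s=-\infty$ in \eqref{eq:heavy} gives $\sum_{j\in F}b_j\ge(1+\epsilon)N$. Hence, $|F|=\Theta(L)$ and $N/\sum_{j\in F}b_j$ is bounded away from $0$ and $1$, so the solution $s$ of \eqref{eq:mean} is $O(1)$. For this $s$, we therefore have $\Psi(s)\ge(s+2c)L$ for some constant $c>0$. If $s\ge1-c$, this is at least $(1+c)L$. Otherwise, \eqref{eq:heavy} gives $\Psi(s)\ge sL+(1-s)(1+\epsilon)L\ge(1+c\epsilon)L$. Both bounds exceed $L+K\log L$ for large $N$.
\end{proof}

Apply the claim and Lemma~\ref{lem:key} with $\epsilon=1/i$. We obtain a subsequence $A_i$ of $(P(m))_{m\ge1}$ with $A_i(n)=(\gamma_{1/i}+o(1))\log^2n$ and an integer $N_i$ such that, in every $r$-coloring of $A_i$, each $N\ge N_i$ is a monochromatic sum of terms in $[N/\log^2N,N]$. We may assume that the $N_i$ grow as fast as we like. Put $N_i'=N_i/\log^2N_i$ and $A=\bigcup_i(A_i\cap[N_i',N_{i+1}])$. Then $A$ is $r$-Ramsey complete, even after deleting finitely many terms. For $N_i'\le n<N_{i+1}'$,
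\[
A(n)\le N_{i-1}+A_{i-1}(N_i)+A_i(n)-A_i(N_i'-1)=(c_r+o(1))\log^2n,
\]
since $\log N_i'=(1+o(1))\log N_i$ and $\gamma_{1/i}\to c_r$. This proves part (i).\qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

The following lemma lets us use a different coloring for each target.

\begin{lem}\label{lem:initial}
If $A$ is $r$-Ramsey complete, there are an integer $N_0$, a finite initial segment $A_0$ of $A$ and an $r$-coloring of $A_0$ such that, in every extension of this coloring to $A$, all integers $N\ge N_0$ are monochromatic sums.
\end{lem}

\begin{proof}
Suppose not. Then every coloring of an initial segment extends, for arbitrarily large $N$, to a coloring of all terms up to $N$ in which $N$ is not a monochromatic sum. Iterating gives a coloring of $A$ which misses infinitely many integers.
\end{proof}

Let $A$ be $r$-Ramsey complete and let $n$ be large. We may assume that $A(n)\le\log^3n$. Fix $0<\epsilon<1/2$ and $0<\alpha<\beta\le1$. Let $\mu$ be the weighted set with mass $1/((1-2\epsilon)\alpha\log n)$ for each term of $A'=A\cap(n^\alpha,n^\beta]$ and with an additional mass $4r/\epsilon$ at each of $n^\alpha$ and $n^\beta$.

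\medskip
\noindent{\bf Claim.} $\mu$ is $r$-robust at every $x\in[n^\alpha\log^3n,\,n^\beta/\log^2n]$.
\medskip

By \eqref{eq:cr}, the claim implies that $A(n^\beta)-A(n^\alpha)\ge(2c_r(1-2\epsilon)\alpha(\beta-\alpha)-o(1))\log^2n$. Summing over a fine partition of $[\epsilon,1]$ and letting $\epsilon$ tend to zero gives part (ii).

\begin{proof}[Proof of the claim]
Suppose that it fails at $x$ and put $L=\log x\ge\alpha\log n$. Then $\mu=\mu_1+\dots+\mu_r$, where $\int w_{s_i}(u/x)\,d\mu_i<1$ for some $s_1,\dots,s_r$. Let $\theta_i(a)$ be the proportion of the mass at $a$ which belongs to $\mu_i$, so that
\begin{equation}\label{eq:frac}
\sum_{a\in A'}\theta_i(a)w_{s_i}(a/x)\le(1-2\epsilon)L\qquad(1\le i\le r).
\end{equation}

We first adjust the $s_i$. Some color $i_-$ has mass at least $4/\epsilon$ at $n^\alpha\le x$. If $s=s_{i_-}$ is finite, then $w_s(n^\alpha/x)\ge f(1)/(1-s)>1/(4(1-s))$. It follows that $1-s>1/\epsilon$ and so $w_s(u)\ge\frac{-s}{1-s}u\ge(1-\epsilon)u$ for all $u$. We replace $s_{i_-}$ by $-\infty$. Similarly, some color $i_+$ has mass at least $2$ at $n^\beta\ge x$. Since $w_s(u)\ge w(1)>1/2$ for $s<0$ and $u\ge1$, we have $s_{i_+}\ge0$.

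We also replace each $s_i>1-L^{-1/2}$ by $1-L^{-1/2}$. As $e^zf(z)$ is increasing, this multiplies $w_{s_i}(u)$ by at most $1+o(1)$ when $u\le L^{1/4}$. The $O(L^3)$ terms with $a/x>L^{1/4}$ have total new weight $o(1)$. After all these changes, \eqref{eq:frac} still holds with $(1-\epsilon)L$ on the right.

These $r$ inequalities, together with $\theta_i(a)\ge0$ and $\sum_i\theta_i(a)=1$, define a non-empty polytope. A vertex has at most $|A'|+r$ non-zero coordinates, so it assigns all but at most $r$ terms of $A'$ to a single color. Give the remaining terms of $A'$ the color $i_+$, which adds weight at most $rL^{1/2}$. Give all terms up to $n^\alpha$ the color $i_-$, which adds weight at most $1$. We obtain a partition of $A\cap[1,n^\beta]$ into classes $A_1,\dots,A_r$ with
\[
\sum_{a\in A_i}w_{s_i}(a/x)\le(1-\epsilon/2)L.
\]

Let $N=xL$, noting that $N+2x\le n^\beta$. If $s_i=-\infty$, no subset of $A_i$ has sum in $[N,N+2x]$. Otherwise, by \eqref{eq:count} and $|s_i|\le1+(1-s_i)$, the number of such subsets is at most
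\[
\exp\bigl(L+2-(1-s_i)(\epsilon L/2-2)\bigr)=o(x).
\]
Now recolor $A_0$ as in Lemma~\ref{lem:initial}. Every monochromatic sum in $[N+x,N+2x]$ comes from one of these $o(x)$ subsets together with a subset of $A_0$. Hence, some integer in this interval is not a monochromatic sum, a contradiction.
\end{proof}

\subsection{Proof of the estimates for $c_r$}

We begin with the upper bound in part (iii). Given $s_1,\dots,s_r$, let $g=\min_iw_{s_i}$. With the convention $w_1=\infty$, the integral $\int_1^2\min(1,g-w)\,du/u$ is a continuous function of $(s_1,\dots,s_r)\in[-\infty,1]^r$. The continuous function $s(u)$ changes sign at $2\log2$, so it takes infinitely many values on $[1,2]$. By Lemma~\ref{lem:w}(ii), the integral is therefore always positive, and by compactness it is bounded away from zero. It follows that there are $U\ge2$, $\delta>0$ and $J>\pi^2/6$ such that $e^{-\delta}\int_{1/U}^Ug(u)\,du/u\ge J$ for all $s_1,\dots,s_r$.

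Let $\mu$ have mass $r\delta/J$ at each point $e^{\delta l}$, $l\in\mathbb{Z}$, of $[e^{-\delta}/U,Ue^T]$. By Lemma~\ref{lem:w}(i), $g(u)\ge e^{-\delta}g(u')$ for $u\le u'\le e^\delta u$. Hence, for every $t\in[1,e^T]$ and every decomposition of $\mu$,
\[
\sum_{i=1}^r\int w_{s_i}(u/t)\,d\mu_i\ge\int g(u/t)\,d\mu\ge r.
\]
Thus, $\mu$ is $r$-robust throughout $[1,e^T]$. Letting $T\to\infty$ gives $c_r\le r/(2J)<3r/\pi^2$.

For the lower bound, let $U=2\log r$. Let $\tilde w(u)=w(u)$ for $u\le U$ and $\tilde w(u)=w_{1/2}(u)\le2e^{-u/2}$ for $u>U$. Then $\int_0^\infty\tilde w(u)\,du/u\le\pi^2/6+4/r$.

\medskip
\noindent{\bf Claim.} If $\mu$ is $r$-robust at $t$, then $\int\tilde w(u/t)\,d\mu\ge r-2-\log(4U)$.
\medskip

Integrating the claim against $dt/t$ over $[1,e^T]$ gives
\[
c_r\ge\frac{r-2-\log(8\log r)}{2(\pi^2/6+4/r)}\ge\frac{3}{\pi^2}\Bigl(r-2-\log(8\log r)-\frac{24}{\pi^2}\Bigr)\ge\frac{3}{\pi^2}(r-\log\log r-7).
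\]
So only the claim is needed to complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of the claim]
We may assume that $t=1$. Fix $0<\ell<1$. In each of $(0,1]$, $(1,U]$ and $(U,\infty)$, cut $\mu$ from left to right, splitting atoms where necessary, into \emph{full} pieces of load $\ell$ and at most one piece of smaller load. This is possible because the load, as a function of the mass of one atom, is an infimum of increasing affine functions and so is continuous. By robustness, there are more than $r$ pieces, so at least $r-2$ are full.

Consider a full piece $\mu'$ with smallest point $u_1$ and largest point $u_2$. In the first range, Lemma~\ref{lem:w} gives $w\ge\frac{p(u_2)}{p(u_1)}w_{s(u_1)}$ on $[u_1,u_2]$, so
\[
\int\tilde w\,d\mu'\ge\ell\,\frac{p(u_2)}{p(u_1)}\ge\ell-\log\frac{p(u_1)}{p(u_2)}.
\]
In the second range, we use the non-decreasing function $q(u)=e^uw(u)$. Here $w\ge\frac{q(u_1)}{q(u_2)}w_{s(u_2)}$ on $[u_1,u_2]$, so $\int\tilde w\,d\mu'\ge\ell-\log(q(u_2)/q(u_1))$. In the third range, $\int\tilde w\,d\mu'\ge\ell$. The losses telescope to at most $\log(1/p(1))+\log(q(U)/q(1))\le\log2+\log(2U)$. Letting $\ell\to1$ proves the claim.
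\end{proof}

\section{The second-order term}\label{sec:two}

Let $g(u)=\min(u,f(u))$ and let $u_0=\log\frac{1+\sqrt5}{2}$ be the solution of $f(u)=u$, so that $\kappa=u_0+\int_{u_0}^\infty f(u)\,du/u$. For $\gamma\ge0$, let $B_\gamma(y)=0$ for $y\le e$ and otherwise let
\[
B_\gamma(y)=\frac1\kappa\int_e^y(\log v+\gamma\log\log v)\frac{dv}{v}=\frac{1}{2\kappa}\bigl(\log^2y+2\gamma\log y\log\log y\bigr)+O_\gamma(\log y).
\]

\subsection{Proof of the upper bound in Theorem \ref{thm:two}}

Let $C$ be a large absolute constant, let $K$ be given by Lemma~\ref{lem:key} and let $\gamma$ be sufficiently large in terms of $K$. Define $b_j$ by $B_\gamma(b_j)=j$. This sequence is $C$-regular, so Lemma~\ref{lem:key} supplies a sequence $A=(a_j)$ with $A(n)\le B_\gamma(n)$. Fix a $2$-coloring of $A$ and a large integer $N=xL$. Put $z=10x\log L$ and $y=e^{21}z/L$.

There are at least $21L$ indices with $z/L\le b_j\le y$. Let $F'$ consist of $\lceil10L\rceil$ of them with the same color, say red, and let $S=\sum_{j\in F'}b_j$, so that $10z\le S=O(z)$. We check that $F'$ is admissible for every integer $N'\in[S/3,2S/3]$. The parameters of $N'$ are $x'=\Theta(z/L)$ and $L'=(1+o(1))L$, so all indices in $F'$ are central and the solution of \eqref{eq:mean} is $O(1)$. Moreover, \eqref{eq:dual} with $p=N'/S$ gives $\Psi(s)\ge|F'|H(1/3)\ge6L$ for all $s$. Thus, all integers in $[S/3,2S/3]$ are sums of terms indexed by $F'$.

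Let $G=\{j:y<b_j\le z\}$. Every $a_j$ with $j\in G$ is at most $2z$, so Graham's observation shows that $N$ is a red sum unless
\begin{equation}\label{eq:red}
\sum_{j\in G\text{ red}}b_j<N.
\end{equation}
Assume \eqref{eq:red}. Let $F$ be the set of blue indices in $G$, except that if more than $L\log\log L$ of them have $b_j<x$, we keep only $\lfloor L\log\log L\rfloor$ of those. It suffices to show that $F$ is admissible for $N$. Condition (a) holds since $|F|=O(L\log\log L)$.

The $b_j$ in $[x,6x]$ have sum $(5/\kappa+o(1))N>5N$, so the blue ones have sum at least $4N$. This gives (b). It also gives $\Psi'(1/10)\le L-4L/(1+e^{3/5})<0$. On the other hand,
\[
\Psi'(1)\ge L-(1+o(1))\frac{L}{\kappa}\int_0^\infty\frac{du}{1+e^u}=\Bigl(1-\frac{\log2}{\kappa}-o(1)\Bigr)L>0.
\]
Hence, $\Psi$ is minimized at some $s\in[1/10,1]$. If any blue indices were discarded, then $\Psi(s)\ge f(1)\lfloor L\log\log L\rfloor\ge2L$. Otherwise, \eqref{eq:red} and the fact that $g$ is bounded and unimodal give
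\[
\Psi(s)\ge\sum_{j\in G}g(sb_j/x)\ge\frac{L+(\gamma-2)\log L}{\kappa}\int_{sy/x}^{sz/x}g(u)\frac{du}{u}-O(1).
\]
The last integral is at least $\kappa-y/x-1/L=\kappa-O((\log L)/L)$. Therefore, $\Psi(s)\ge L+(\gamma-O(1))\log L$, where the implied constant is absolute once $N$ is large. By the choice of $\gamma$, condition (c) holds.\qed

\subsection{Proof of the lower bound in Theorem \ref{thm:two}}

As in~\cite{CFP}, we color small terms red and large terms blue. The new point is the choice of the dividing line.

Suppose that the statement fails for some $A$ and $0<\beta<1$. Fix $\gamma\in(\beta/2,1/2)$ and write $B=B_\gamma$, so that $B(y)-A(y)\to\infty$. For large $t$, the function
\[
E(y)=\int_0^y\bigl(B(v)-A(v)-t\bigr)\,dv
\]
tends to infinity, so it attains its minimum at some $x$. Since $E$ decreases as long as $B<t$, we have $x\to\infty$ as $t\to\infty$. The one-sided derivatives at $x$ satisfy $B(x)-A(x^-)-t\le0\le B(x)-A(x)-t$, which forces $B(x)-A(x)=t$. Let $\varphi(y)=f(u_0y/x)$. Integrating by parts gives
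\begin{align*}
\int_0^xy\,dB(y)-\sum_{a\le x}a&=E(0)-E(x)\ge0,\\
\int_x^\infty\varphi\,dB-\sum_{a>x}\varphi(a)&=\int_x^\infty\varphi''(y)\bigl(E(y)-E(x)\bigr)\,dy\ge0,
\end{align*}
where the sums run over terms of $A$. Put $L=\log x$, $L^*=L+\gamma\log L$ and $N=xL^*/\kappa$. The two inequalities imply that
\begin{equation}\label{eq:twobounds}
\sum_{a\le x}a\le N\qquad\text{and}\qquad V:=\sum_{a>x}\varphi(a)\le\Bigl(1-\frac{u_0}{\kappa}\Bigr)L^*+O(1).
\end{equation}

Color $A_0$ as in Lemma~\ref{lem:initial}, the other terms up to $x$ red and all larger terms blue. Every red sum is at most $N$, so every integer in $(N+x,N+2x]$ is a blue sum. Hence, the number $\mathcal{N}$ of sets of terms larger than $x$ with sum in $(N,N+2x]$ is at least $2^{-|A_0|}\lfloor x\rfloor$.

Select each term $a>x$ independently with probability $p_a=1/(1+e^{u_0a/x})\le1/2$ and let $X$ be the sum of the selected terms. A given set with sum $\sigma$ is selected with probability $e^{-u_0\sigma/x-V}$. Since $\varphi(a)=-\log(1-p_a)\le2p_a$, Lemma~\ref{lem:rogozin} gives $\PP(N<X\le N+2x)=O((1+V)^{-1/2})$. As $e^V(1+V)^{-1/2}$ is increasing, \eqref{eq:twobounds} yields
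\[
\mathcal{N}=O\bigl(e^{u_0N/x+V}(1+V)^{-1/2}\bigr)=O\bigl(e^{L^*}L^{-1/2}\bigr)=O\bigl(xL^{\gamma-1/2}\bigr)=o(x),
\]
a contradiction.\qed

\section{Proof of the key lemma}\label{sec:key}

\subsection{Boolean vectors in a random subspace}

\begin{lem}\label{lem:span}
For every $0<\eta<1/2$, there is a positive integer $m$ such that the following holds when $L$ is large and $1\le k\le\eta L/(4m+6)$. Let $n\le L^2$ and $d\le k$. Let $v_1,\dots,v_d\in\{0,1\}^n$ have independent entries, with the $j$th entry of each vector equal to $1$ with probability $p_j$, where $\eta\le p_j\le1-\eta$ for at least $2\eta L$ values of $j$. Let $\mathcal{I}$ be the event that the $v_i$ are linearly independent and let
\[
\mathcal{C}=\Bigl\{c\in\mathbb{Q}^d:\sum_ic_iv_i\in\{0,1\}^n\Bigr\}.
\]
Call $R_0\subseteq[d]$ a \emph{core} if $|R_0|\le L^{2/3}$ and every $c\in\mathcal{C}$ has fewer than $m$ non-zero coordinates outside $R_0$. Then, with implied constants depending only on $\eta$,
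\[
\E\bigl[|\mathcal{C}|^{2k};\,\mathcal{I}\bigr]\le L^{O(k)}\qquad\text{and}\qquad\PP(\mathcal{I}\text{ holds and there is no core})\le L^{O(k)-\eta L/7}.
\]
\end{lem}

\begin{proof}
A \emph{$(g,t)$-system} is a $g\times d$ matrix $E$ with rows in $\mathcal{C}$ which has $t$ disjoint sets of $g$ linearly independent columns. We first show that, for some $C_0=C_0(\eta)\ge1$ and all $t\ge C_0^2$,
\begin{equation}\label{eq:system}
\PP(\mathcal{I}\text{ holds and there is a }(g,t)\text{-system})\le L^{2k}2^{gk}(C_0/\sqrt t)^{g\eta L}.
\end{equation}
On $\mathcal{I}$, there are $d$ coordinates on which the $v_i$ are already linearly independent. Choose these coordinates, in at most $L^{2k}$ ways, and expose the entries there. A member $c$ of $\mathcal{C}$ is determined by the values of $\sum c_iv_i$ on these coordinates, so there are at most $2^{gk}$ candidates for $E$. Fix one which has the required sets of columns.

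At least $\eta L$ unexposed coordinates $j$ have $\eta\le p_j\le1-\eta$. For each of them, $y=(v_{1j},\dots,v_{dj})$ must satisfy $Ey\in\{0,1\}^g$. After clearing denominators, Fourier inversion on $\T^g$ and Lemma~\ref{lem:holder} show that $Ey$ takes any given value with probability at most
\[
\Bigl(\int_\T|1-p_j+p_je(\xi)|^t\,d\xi\Bigr)^g\le\Bigl(\frac{C_0}{2\sqrt t}\Bigr)^g.
\]
Since different coordinates are independent, \eqref{eq:system} follows.

Let $m=\lceil4C_0^2\rceil$. Assume that $\mathcal{I}$ holds and take a $(g,m)$-system $E$ with $g\ge0$ as large as possible. Let $U$ be its row space, let $J_1,\dots,J_m$ be its sets of columns and let $J=\bigcup_lJ_l$.

\medskip
\noindent{\bf Claim.} Every $c\in\mathcal{C}$ is the sum of a vector in $U$ and a vector with fewer than $m$ non-zero coordinates outside $J$.
\medskip

Indeed, for each $l$, there is $c^{(l)}\in c+U$ which vanishes on $J_l$. If the claim fails for $c$, we can pick distinct $i_1,\dots,i_m\notin J$ such that $c^{(l)}$ is non-zero at $i_l$. Appending the row $c$ to $E$ then gives a $(g+1,m)$-system with column sets $J_l\cup\{i_l\}$, a contradiction.

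By the claim, $\mathcal{C}$ is covered by at most $L^m$ subspaces of dimension at most $(m+1)g+m$. Odlyzko's observation therefore gives $|\mathcal{C}|\le(2L)^m2^{(m+1)g}$. By \eqref{eq:system},
\[
\E\bigl[|\mathcal{C}|^{2k};\,\mathcal{I}\bigr]\le(2L)^{2mk}L^{2k}\sum_{g\ge0}2^{g((2m+3)k-\eta L)}\le L^{O(k)}.
\]
Finally, let $t=\lceil L^{1/3}\rceil$. By \eqref{eq:system}, the probability that $\mathcal{I}$ holds and there is a $(1,t)$-system or a $(g,m)$-system with $g\ge t$ is at most $L^{O(k)-\eta L/7}$. If there is neither, then $E$ has fewer than $t$ rows, each with fewer than $t$ non-zero entries. The union of their supports contains $J$ and, by the claim, is a core.
\end{proof}

\subsection{The major arcs}

Fix $P$, $C$ and $(b_j)$ as in Lemma~\ref{lem:key}. Let $D$ be the degree of $P$ and let $h=2^D$. We choose the $a_j$ according to the following lemma, which is proved in Appendix~\ref{sec:appendix}.

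\begin{lem}\label{lem:random}
There are $\epsilon>0$ and, for all large $j$, independent random terms $a_j\in[b_j,b_{j+1})$ of $(P(m))_{m\ge1}$ with the following properties.
\begin{enumerate}
\item The functions $\chi_j(\xi)=\E e(\xi a_j)$ satisfy $\int_\T|\chi_j|^h\le(\log b_j)^{O_D(1)}/b_j$.
\item Almost surely, for all large $N$ and all $\xi$ with $\|\xi\|\ge1/(4Cx)$, fewer than $L/(2C)$ central indices $j$ have $\|\xi a_j\|\le\epsilon$.
\end{enumerate}
\end{lem}

Fix a large $N$ and an admissible set $F$. Let $s$ and $p_j$ be as in \eqref{eq:mean}, and let $\nu$ be the product measure on $\{0,1\}^F$ with marginals $p_j$. None of these depends on the $a_j$. There is $\eta=\eta(C)\in(0,1/8)$ such that $F$ has at least $4\eta L$ central indices and each of them has $\eta\le p_j\le1-\eta$. By Lemma~\ref{lem:random}(i), there is $\Lambda=L^{O_D(1)}/x$ with $\int|\chi_j|^h\le\Lambda$ for all $j\in F$. Define the \emph{major arcs} by
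\[
\mathfrak{M}=\{\xi\in\T:|\chi_j(q\xi)|\ge1/L\text{ for some }j\in F\text{ and some integer }1\le q\le L\}.
\]

\begin{lem}\label{lem:psi}
For every fixed $K_1\ge1$, there is an even trigonometric polynomial $\psi:\T\to[0,1]$ of degree at most $x$ such that $\psi\le L^{-K_1}$ within distance $1/x$ of $\mathfrak{M}$ and $\int(1-\psi)\le L^{K_1+O_D(1)}/x$.
\end{lem}

\begin{proof}
Each function $\chi_j(q\xi)$ above has Lipschitz constant at most $L^2x/2$. So at every point within $1/(L^3x)$ of $\mathfrak{M}$, one of them has modulus at least $1/(2L)$. This neighborhood of $\mathfrak{M}$ therefore has measure at most $|F|L(2L)^h\Lambda$. The neighborhood $\mathfrak{M}^+$ of radius $2L^{K_1}/x$ is larger by a factor of at most $2L^{K_1+3}$. Let $1-\psi$ be the convolution of $\mathbf{1}_{\mathfrak{M}^+}$ with the Fej\'er kernel of degree $\lfloor x\rfloor$. This kernel has mass at most $L^{-K_1}$ outside $[-L^{K_1}/x,L^{K_1}/x]$, which gives the result.
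\end{proof}

The constant $K_1$ will be chosen below. Let $\Phi(\xi)=\prod_{j\in F}(1-p_j+p_je(\xi a_j))$ and $a=(a_j)_{j\in F}$. By Fourier inversion, $\nu(\{v:v\cdot a=N\})=Z_0+Z$, where
\[
Z_0=\int_\T\Phi(\xi)e(-N\xi)(1-\psi(\xi))\,d\xi,\qquad Z=\int_\T\Phi(\xi)e(-N\xi)\psi(\xi)\,d\xi.
\]
Both quantities are real, since $\psi$ is even.

\begin{lem}\label{lem:major}
Almost surely, $Z_0>1/(xL)$ for all large $N$ and all admissible $F$.
\end{lem}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:random}(ii). Then there is a constant $c>0$ with
\[
|\Phi(\xi)|\le\exp\Bigl(-4\eta\sum_{j\in F\text{ central}}\|\xi a_j\|^2\Bigr)\le\exp\bigl(-cL\min(1,x^2\|\xi\|^2)\bigr).
\]
Here we used Lemma~\ref{lem:random}(ii) when $\|\xi\|\ge1/(4Cx)$ and the identity $\|\xi a_j\|=\|\xi\|a_j$ otherwise. Let $\xi_0=L^{-2/5}/x$. By Lemma~\ref{lem:psi}, the range $\|\xi\|>\xi_0$ contributes at most $e^{-cL^{1/5}}L^{O(1)}/x=o(1/(xL))$ in absolute value.

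Suppose now that $|\xi|\le\xi_0$. Since $0\in\mathfrak{M}$, we have $\psi(\xi)=o(1)$. Since $a_j=(1+O(1/L))b_j$, equation \eqref{eq:mean} gives $\sum p_ja_j=N+O(x)$. By condition (a), $\sum_{j\in F}|\xi a_j|^3=o(1)$. Taylor expansion therefore shows that the integrand is $(1+o(1))e^{-2\pi^2\sigma^2\xi^2}$, where $\sigma^2=\sum p_j(1-p_j)a_j^2$. By (a) and (b), $\sigma=\Omega(xL^{1/2})$ and $\sigma\le xL^{3/5}$. Hence, $\sigma\xi_0\to\infty$ and $Z_0=(1+o(1))/(\sqrt{2\pi}\sigma)>1/(xL)$.
\end{proof}

\subsection{The minor arcs}

\begin{lem}\label{lem:minor}
There are constants $\epsilon_0>0$, $K_1$ and $K$, depending only on $C$ and $D$, such that, for all large $N$, every $(C,K)$-admissible set $F$ satisfies $\E Z^k\le(xL^2)^{-k}$, where $k=8\lfloor\epsilon_0L/8\rfloor$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:key} assuming Lemma \ref{lem:minor}]
By Markov's inequality, $\PP(|Z|\ge1/(xL))\le L^{-k}$. An admissible set consists of at most $L\sqrt{\log L}$ out of $O(L\log L)$ possible indices, so there are $L^{o(L)}$ admissible sets for $N$. The probability that $|Z|\ge1/(xL)$ for one of them is therefore at most $L^{-k/2}\le N^{-2}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:major}, almost surely $Z_0+Z>0$ for all large $N$ and all admissible $F$. In that case, $N$ is a sum of terms indexed by $F$.
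\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
Let $m=m(\eta)$ be given by Lemma~\ref{lem:span}, and assume that $\epsilon_0\le\eta/(h+4m+6)$ and $K\ge1$. The implied constants in expressions of the form $L^{O(k)}$ will depend only on $C$ and $D$, and not on $\epsilon_0$, $K_1$ or $K$.

We have $Z=\sum_v\nu(v)\int\psi(\xi)e(\xi(v\cdot a-N))\,d\xi$. As $\psi$ has degree at most $x$, only those $v$ with $|v\cdot a-N|\le x$ contribute. For these, $\sum v_jb_j=N+O(x)$ and so, by condition (c),
\[
\nu(v)=\exp\Bigl(-\frac sx\sum_{j\in F}v_jb_j-\sum_{j\in F}f(sb_j/x)\Bigr)=e^{-\Psi(s)+O(1)}\le\nu_0:=\frac{L^{1-K}}{x}.
\]
We may thus restrict the sum to the deterministic set $\mathcal{V}=\{v:\nu(v)\le\nu_0\}$. Expanding the $k$th power gives
\begin{equation}\label{eq:moment}
\E Z^k\le\sum_M\nu(M)\int_{\T^k}\prod_{i=1}^k\psi(\xi_i)\prod_{j\in F}|\chi_j(\xi\cdot M_j)|\,d\xi.
\end{equation}
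Here $M$ runs over matrices with $k$ rows, all in $\mathcal{V}$, the $M_j$ are the columns of $M$ and $\nu(M)$ is the product of the measures of its rows.

For each $M$, apply Lemma~\ref{lem:union} to the columns to obtain $F_1,\dots,F_h$ and $S$. Put $F^*=\bigcup_lF_l$, so that $|S|\le|F^*|\le hk\le\eta L$. Let $M'$ be obtained from $M$ by deleting the columns in $S$. Let $R\subseteq[k]$ index a basis for the rows of $M'$ and put $d=|R|$. Let $I\subseteq R$ index the basis rows which have coefficient zero in the expansion of every row of $M'$ outside $R$. We call $(F_1,\dots,F_h,S,R,I)$ the \emph{type} of $M$. There are $L^{O(k)}$ types.

Fix a type. Every matrix of this type has the following properties:
\begin{enumerate}[label=(\arabic*)]
\item for each $l$, the columns indexed by $F_l$ are linearly independent;
\item the rows of $M'$ indexed by $R\setminus I$ are linearly independent;
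\item every row of $M$ outside $R$ is in $\mathcal{V}$, and the corresponding row of $M'$ is in the span of the rows in (2).
\end{enumerate}
By (1), Lemma~\ref{lem:holder} and the bound $\Lambda\le2^{-hk}$,
\begin{equation}\label{eq:integral}
\int_{\T^k}\prod_{j\in F^*}|\chi_j(\xi\cdot M_j)|\,d\xi\le\Lambda^{d+|S|/h}\le\Lambda^d2^{-k|S|}.
\end{equation}
We apply Lemma~\ref{lem:span} to the rows in (2), noting that $F\setminus S$ has at least $3\eta L$ central indices. Once these rows are fixed, (3) leaves at most $2^{|S|}|\mathcal{C}|$ choices for each row outside $R$, each of measure at most $\nu_0$. Hence, the contribution of the type to \eqref{eq:moment} is at most
\begin{equation}\label{eq:basic}
\Lambda^d\nu_0^{k-d}\,\E\bigl[|\mathcal{C}|^k;\,\mathcal{I}\bigr]\le x^{-k}L^{O(k)}L^{-(K-1)(k-d)}.
\end{equation}
In each of three cases, we obtain a saving over $x^{-k}L^{O(k)}$.

\medskip
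\noindent{\bf Case 1.} $k-d\ge k/(4m)$.

Here \eqref{eq:basic} already saves a factor $L^{-(K-1)k/(4m)}$.

\medskip
\noindent{\bf Case 2.} $k-d<k/(4m)$ and $|I|<k/2$.

Every row in $R\setminus I$ appears in the expansion of one of the $k-d$ rows outside $R$. If the rows in (2) had a core, it would follow that
\[
k-|I|=|R\setminus I|+(k-d)\le L^{2/3}+m(k-d)<k/2,
\]
which is false. So the expectation in \eqref{eq:basic} may be restricted to the event that there is no core. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:span}, this saves a factor $L^{-\eta L/14}$.

\medskip
\noindent{\bf Case 3.} $|I|\ge k/2$.

We sum over all matrices satisfying (1)--(3). Since $S\subseteq F^*$, neither these conditions nor the integrand in \eqref{eq:integral} involve the entries $M_{ij}$ with $i\in I$ and $j\notin F^*$. We may therefore average over these entries first, with $\xi$ and all other entries fixed. Writing $\E'$ for this average, we claim that
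\begin{equation}\label{eq:saving}
\prod_{i=1}^k\psi(\xi_i)\prod_{j\in F\setminus F^*}\E'|\chi_j(\xi\cdot M_j)|\le\max\bigl(L^{-K_1k/4},L^{-\eta L/5}\bigr).
\end{equation}
The derivation of \eqref{eq:basic} then goes through with this additional factor.

If $\xi_i\in\mathfrak{M}$ for at least $k/4$ values of $i$, then \eqref{eq:saving} follows from Lemma~\ref{lem:psi}. Otherwise, there is $I'\subseteq I$ of size $k/4$ with $\xi_i\notin\mathfrak{M}$ for all $i\in I'$. Let $j\in F\setminus F^*$ be central, let $\phi(\zeta)=1-p_j+p_je(\zeta)$ and let $\Delta$ be the difference of two independent copies of $a_j$. Since $|\chi_j(\zeta)|^2=\E e(\Delta\zeta)$, the AM--GM inequality gives
\[
\E'|\chi_j(\xi\cdot M_j)|^2\le\E\prod_{i\in I'}|\phi(\Delta\xi_i)|\le\max_{i\in I'}\E|\phi(\Delta\xi_i)|^{k/4}.
\]
Now $|\phi|^{k/4}$ is the characteristic function of the difference $X$ of two independent binomial variables with parameters $k/8$ and $p_j$. As $|X|\le L$ and $\xi_i\notin\mathfrak{M}$,
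\[
\E|\phi(\Delta\xi_i)|^{k/4}=\sum_q\PP(X=q)|\chi_j(q\xi_i)|^2\le\PP(X=0)+L^{-2}\le L^{-2/5}
\]
for large $L$, where we used that $\PP(X=0)=O(k^{-1/2})$. Thus, each of the at least $\eta L$ central indices in $F\setminus F^*$ contributes a factor of at most $L^{-1/5}$. This proves \eqref{eq:saving}.

\medskip
Summing over all types, we find that there is $K_0=K_0(C,D)$ with
\[
\E Z^k\le x^{-k}L^{K_0k}\max\bigl(L^{-(K-1)k/(4m)},\,L^{-K_1k/4},\,L^{-\eta L/14}\bigr).
\]
The lemma follows on taking $K=4m(K_0+2)+1$, $K_1=4(K_0+2)$ and $\epsilon_0\le\eta/(14(K_0+2))$.
\end{proof}

\appendix
\section{Number-theoretic estimates}\label{sec:appendix}

Here we prove Lemma~\ref{lem:random}, using two classical results. The first is Hua's inequality \cite[Theorem 4]{Hua}: if $Q\in\mathbb{Z}[y]$ has degree $D$ and $h=2^D$, then, for $Y\ge3$,
\begin{equation}\label{eq:hua}
\int_\T\Bigl|\sum_{1\le y\le Y}e(\xi Q(y))\Bigr|^hd\xi=O_Q\bigl(Y^{h-D}(\log Y)^{O_D(1)}\bigr).
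\end{equation}
The second is Weyl's inequality in the following form (see \cite[Section 4]{GT}). If $g$ is a real polynomial of degree $D$ with leading coefficient $\alpha$ and $|\sum_{1\le y\le Y}e(g(y))|\ge\theta Y$, then $\|q\alpha\|=O_{D,\theta}(Y^{-D})$ for some positive integer $q=O_{D,\theta}(1)$.

Let $p_0>D$ be an integer which is large in terms of $C$ and $D$, and put $\delta=D/p_0$. For each prime $p$, the values of $P$ modulo $p$ are periodic with period a power of $p$. By the Chinese remainder theorem, there is therefore $y_0\ge1$ such that $P(y_0)$ is coprime to $p_0!$. Let $Q(y)=P(D!\,p_0!\,y+y_0)$ and let $\lambda$ be its leading coefficient. Then $Q-P(y_0)\in p_0!\,\mathbb{Z}[y]$, so $Q$ has no roots modulo any prime $p\le p_0$. Modulo any larger prime, $Q$ is non-zero and so has at most $D$ roots. Hence, for each $q\ge2$, the set of $y$ with $q\mid Q(y)$ has density at most $\delta$.

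\begin{lem}\label{lem:weyl}
For every $c>0$, there is $\epsilon>0$ such that, for all large $Y$ and all $\xi$ with $\|\xi\|\ge cY^{-D}$, at most $2\delta Y$ integers $y\in[1,Y]$ satisfy $\|\xi Q(y)\|\le2\epsilon$.
\end{lem}

\begin{proof}
Suppose not. Then there are $Y_i\to\infty$ and $\xi_i$ with $\|\xi_i\|\ge cY_i^{-D}$ such that the distribution of $\xi_iQ(y)\in\T$, for a uniform integer $y\in[1,Y_i]$, converges weakly to a measure $\tau$ with $\tau(\{0\})\ge2\delta$. As $\tau$ is not uniform, it has a non-zero Fourier coefficient at a non-zero frequency. By Weyl's inequality, after passing to a subsequence, we have $\xi_i=\alpha+\beta_iY_i^{-D}$ modulo $1$, where $\alpha$ is a fixed rational and $\beta_i$ tends to a finite limit $\beta$.

It follows that $\tau$ is the distribution of $\alpha Q(y)+\beta\lambda z^D$, where $y$ is uniform modulo the denominator of $\alpha$ and $z$ is independent and uniform in $[0,1]$. If $\beta\ne0$, then $\tau$ has no atoms. If $\beta=0$, then $\alpha$ is not an integer, so $\tau(\{0\})\le\delta$. Both cases give a contradiction.
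\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
For large $j$, the positive integers $y$ with $Q(y)\in[b_j,b_{j+1})$ form an interval $\mathcal{Y}_j$. Its elements are $(1+o(1))(b_j/\lambda)^{1/D}$ and its size is $(1+o(1))(b_j/\lambda)^{1/D}D^{-1}\log(b_{j+1}/b_j)$. Let $a_j=Q(y)$ for a uniformly random $y\in\mathcal{Y}_j$, independently for each $j$. The integral in \eqref{eq:hua} counts solutions to an equation, so it can only decrease when $y$ is restricted to $\mathcal{Y}_j$. Dividing by $|\mathcal{Y}_j|^h$ gives (i).

For (ii), fix a large $N$ and let $Y=(2Cx/\lambda)^{1/D}$. The intervals $\mathcal{Y}_j$ with $j$ central are disjoint subsets of $[1,Y]$, each of size at least $Y/(C'L)$, where $C'$ depends only on $C$ and $D$. Apply Lemma~\ref{lem:weyl} with $c=2/(5\lambda)$. If $\|\xi\|\ge1/(5Cx)$, then the independent events $\|\xi a_j\|\le2\epsilon$, with $j$ central, have total probability at most $2\delta C'L$. The probability that at least $L/(2C)$ of them occur is thus at most
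\[
(4eCC'\delta)^{L/(2C)}\le N^{-4},
\]
by the choice of $p_0$. By the Borel--Cantelli lemma, almost surely, for all large $N$, this happens for no such $\xi$ which is a multiple of $N^{-2}$. Rounding an arbitrary $\xi$ with $\|\xi\|\ge1/(4Cx)$ to the nearest multiple of $N^{-2}$ keeps $\|\xi\|\ge1/(5Cx)$ and changes $\xi a_j$ by at most $1/N\le\epsilon$ for each central $j$. This proves (ii).
\end{proof}

\end{document}
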